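\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathrm{R}}
\newcommand{\E}{\mathcal{E}}

\title{Ends of expanding Ricci solitons\\
A Witten--Yau theorem for Perelman's $\lambda$-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when an expanding Ricci soliton can join a cone to another end, and we find a sharp condition in terms of Perelman's $\lambda$-functional of the link.

We first prove a Laplacian comparison for a conformal change of the soliton metric, which requires no curvature assumption. We deduce that a complete gradient expanding soliton of dimension at least three, having one conical end whose link satisfies $\lambda\geqslant0$, has no other end, unless it is a cusped warped product over a Ricci-flat link. This is the counterpart of the Witten--Yau and Cai--Galloway theorems for Poincar\'e--Einstein manifolds. We also control the fundamental group of such solitons and give an optimal lower bound for their weighted spectrum.

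Finally, we show that no negative lower bound on $\lambda$ is sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Expanding solitons describe how the Ricci flow leaves a conical singularity. They continue the flow past the singular time in \cite{FIK}, and they are the local models used to start the flow from singular spaces in \cite{GS}. Their existence is known for positively curved cones \cite{SS,Der} and for many four-dimensional cones of nonnegative scalar curvature \cite{BC}.

A basic question is whether such a soliton can connect several cones, that is, whether a neck can open instantaneously between them. The main result in this direction is due to Munteanu and Wang \cite{MW}. In the normalization used below, they prove that an $(n+1)$-dimensional gradient expanding soliton with $\R\geqslant-\frac n2$ everywhere is connected at infinity or splits off a line. The bound valid on every soliton is only $\R\geqslant-\frac{n+1}2$. The hypothesis of \cite{MW} can be read at infinity when every end is a cone of nonnegative scalar curvature, since then $\R\geqslant0$ (see \cite{Chan,BC}). This asks that \emph{all} the links have scalar curvature at least $n(n-1)$. It excludes, for instance, every round sphere of radius larger than one.

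For Poincar\'e--Einstein manifolds, which are the expanding solitons with constant potential that have a conformal boundary, the question has an optimal answer. Witten and Yau \cite{WY} proved that the boundary is connected as soon as \emph{one} of its components has positive Yamabe constant. Cai and Galloway \cite{CG} extended this to the case of zero Yamabe constant. Both proofs use the Einstein lower bound on the Ricci curvature, which a soliton does not provide.
\\

In this paper, we prove the corresponding optimal statement for solitons with a conical end. The Yamabe constant is replaced by Perelman's $\lambda$-functional of the link, the threshold is $0$, and nothing is assumed on the rest of the manifold.

\subsection{Main definitions}

\begin{note}
Throughout the paper, $n\geqslant2$, the manifold $M$ is connected and of dimension $n+1$, and $N$ is closed, connected and of dimension $n$.
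\end{note}

An \textit{expander} is a complete Riemannian manifold $(M,g)$ together with a smooth function $u$ such that
\begin{equation}\label{soliton}
\Ric+\tfrac12g=\nabla^2u.
\end{equation}
Its \textit{weighted Laplacian} is $\Delta_u=\Delta+\langle\nabla u,\nabla\,\cdot\,\rangle$. This operator is symmetric for the measure $e^udv$.

\begin{defn}\label{conical}
A \textit{conical end with link $(N,h)$} is the image $E$ of a proper embedding $\Phi:[r_0,\infty)\times N\to M$ such that, for $g_C=dr^2+r^2h$,
$$r^l\left|\nabla^l(\Phi^*g-g_C)\right|\to0\quad\text{as }r\to\infty,\qquad l=0,1,2.$$
Here $h$ is a smooth metric, and norms and derivatives are those of $g_C$. We say that $E$ is \textit{the only end} of $M$ if $M\setminus E$ is bounded.
\end{defn}

\begin{defn}
Perelman's functional $\lambda(N,h)$ is the lowest eigenvalue of $-4\Delta_h+\R_h$, see \cite{Per}.
\end{defn}

We have $\lambda(N,h)\geqslant\min\R_h$, and the sign of $\lambda$ is unchanged by scaling $h$.

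For every Ricci-flat $(N,h)$, there is an expander
$$\left(\mathbb R\times N,\;ds^2+j(s)^2h\right)$$
with a conical end of link $(N,h)$ as $s\to+\infty$, and a cusp as $s\to-\infty$. We call it the \textit{cusp soliton over $(N,h)$}. It was found by Ramos \cite{Ram} in dimension three, and we construct it in Section \ref{models}.

\subsection{Presentation of the results}

\subsubsection{Connectedness at infinity}

\begin{thm}\label{main}
Let $(M^{n+1},g,u)$ be an expander having a conical end $E$ whose link satisfies
$$\lambda(N,h)\geqslant0.$$
Then either $E$ is the only end of $M$, or $h$ is Ricci-flat and $(M,g)$ is the cusp soliton over $(N,h)$.

In particular, if an expander has at least two conical ends, then the link of each of them has $\lambda<0$.
\end{thm}

\subsubsection{Topology and spectrum}

Since the other ends are arbitrary, the theorem applies to covering spaces.

\begin{cor}\label{topology}
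Under the assumptions of Theorem \ref{main}, the map $\pi_1(N)\to\pi_1(M)$ is onto. Moreover, $H_n(M;\mathbb Z)=0$ unless $M$ is a cusp soliton.
\end{cor}

\begin{rem}
Suppose that $N$ is simply connected, that $\lambda(N,h)\geqslant0$, and that $N$ is not an oriented boundary. Then $(N,h)$ is not a component of the link of any expander all of whose ends are conical. For example, no such expander comes out of the cone over two copies of a Ricci-flat $K3$ surface, although this link bounds $K3\times[0,1]$.
\end{rem}

We also obtain the counterpart of Lee's estimate \cite{Lee} for the spectrum of Poincar\'e--Einstein manifolds.

\begin{thm}\label{spectrum}
Under the assumptions of Theorem \ref{main}, for all $\psi\in C_c^\infty(M)$,
$$\int_M|\nabla\psi|^2e^udv\geqslant\frac n8\int_M\psi^2e^udv.$$
The constant is optimal on the cusp solitons.
\end{thm}

\subsubsection{Optimality of the condition on the link}

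\begin{prop}\label{sharp}
For all $n\geqslant2$ and $\epsilon>0$, there is an $(n+1)$-dimensional expander with two conical ends whose links have constant scalar curvature in $(-\epsilon,0)$. In particular, they satisfy $-\epsilon<\lambda<0$.
\end{prop}

\begin{rem}
Our results concern gradient solitons. They do not cover the flows out of cones that are not self-similar, such as those of \cite{DOS}. We also do not know whether a nonnegative Yamabe constant, which is a weaker condition than $\lambda\geqslant0$, is enough in Theorem \ref{main}. Two-dimensional solitons are classified in \cite{BM}.
\end{rem}

\subsubsection{Method of proof}

The last step of the proof is the Busemann function argument of Cheeger and Gromoll \cite{ChG}, with one function coming from hypersurfaces going to infinity, as in \cite{CG} and \cite{Wang}. The new ingredient is the distance to which it is applied. We use a metric $\alpha(u)^2g$, where the function $\alpha$ is read from the cusp soliton. For this choice, the Hessian of $u$ disappears from the Riccati equation and the remaining terms are squares (Proposition \ref{riccati}). The boundary value at infinity of the quantity that we propagate is Perelman's weighted scalar curvature of the link (Lemma \ref{barrier}).

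\subsection{Some identities on expanders}

The trace of \eqref{soliton} is $\Delta u=\R+\frac{n+1}2$. By Hamilton's identity, $|\nabla u|^2+\R-u$ is constant. We always add a constant to $u$ so that
\begin{equation}\label{hamilton}
|\nabla u|^2+\R+\frac{n+1}2=u,\qquad\text{that is,}\qquad\Delta_uu=u.
\end{equation}
Every expander satisfies $\R\geqslant-\frac{n+1}2$, see \cite{PRS}. Hence $u\geqslant0$, and by the strong maximum principle, either $u>0$ or $u\equiv0$. In the second case $\Ric=-\frac12g$, which is impossible on a conical end. We therefore assume from now on that $u>0$.

Given a hypersurface $\Sigma$ with unit normal $\nu$, we write
$$A=\nabla\nu|_{T\Sigma},\qquad H=\operatorname{tr}A,\qquad P=\langle\nabla u,\nu\rangle,$$
and we recall that
\begin{equation}\label{split}
\Delta u=\Delta_\Sigma u+HP+\nabla^2u(\nu,\nu).
\end{equation}

\section{Warped product solitons\\ Construction of the comparison functions}\label{models}

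We start by describing the model to which a general expander will be compared. The variables below are standard for solitons of cohomogeneity one, see for instance \cite{DW}.

\subsection{The differential system}

Let $(N,h_0)$ satisfy $\Ric_{h_0}=-\kappa h_0$ with $\kappa\in\{0,1\}$. A dot denotes the derivative in $s$. We consider the system
\begin{equation}\label{ode}
\frac{dj}{ds}=kj,\qquad\dot k=\tfrac12-mk-y,\qquad\dot m=\tfrac12-nk^2,
\qquad\text{where }j>0\text{ and }y=\frac\kappa{j^2}.
\end{equation}
To a solution we associate
\begin{equation}\label{defs}
p=m-nk,\qquad u=m^2-nk^2+ny-\frac{n-1}2,\qquad z=\dot k+k^2=\frac1j\frac{d^2j}{ds^2}.
\end{equation}

\begin{lem}
Along a solution of \eqref{ode},
\begin{equation}\label{derived}
\dot u=p,\qquad\dot p=u-mp,\qquad\dot z=-(m-k)z+k\left((n-1)k^2+y\right).
\end{equation}
The metric $ds^2+j^2h_0$ and the function $u$ satisfy \eqref{soliton} and \eqref{hamilton}.
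\end{lem}

\begin{proof}
The first two formulas follow by differentiating \eqref{defs} and using $\dot y=-2ky$. For the third, we have $z=\frac12-mk-y+k^2$, so that
$$\dot z=-k\dot m+(2k-m)\dot k+2ky.$$
We then substitute $\dot k=z-k^2$ and $\dot m=z+mk+y-(n+1)k^2$.

The eigenvalues of $\Ric$ are $-n(\dot k+k^2)$ along $\partial_s$ and $-y-\dot k-nk^2$ along $N$. Those of $\nabla^2u$ are $\dot p=\dot m-n\dot k$ and $kp=mk-nk^2$. Thus \eqref{soliton} follows from \eqref{ode}. Finally, $\Delta_uu=\dot p+mp=u$.
\end{proof}

The next lemma is proved in the appendix.

\begin{lem}\label{asymptotics}
Consider a solution of \eqref{ode} on $[s_0,\infty)$ with $k>0$, $y<\frac12$ and $m\to\infty$. Then, as $s\to\infty$,
$$m\sim\frac s2,\qquad k\sim\frac1s,\qquad z=o(s^{-2}),\qquad\frac{dj}{ds}\to c\in(0,\infty),$$
and $ds^2+j^2h_0$ has a conical end with link $(N,c^2h_0)$.
\end{lem}

\subsection{The cusp soliton}

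Take $\kappa=0$. The equations for $(k,m)$ form a planar system with the equilibrium
$$k_0=\frac1{\sqrt{2n}},\qquad m_0=nk_0.$$

\begin{lem}\label{cusp}
For $\kappa=0$, there is a solution defined on $\mathbb R$ such that $(k,m)\to(k_0,m_0)$ as $s\to-\infty$, such that $m\to\infty$ as $s\to+\infty$, and along which
$$k>0,\qquad\dot k<0,\qquad\dot m>0,\qquad z>0.$$
\end{lem}

\begin{proof}
The linearization at $(k_0,m_0)$ is
$$\begin{pmatrix}-m_0&-k_0\\-2nk_0&0\end{pmatrix}.$$
Its determinant is $-1$, so the equilibrium is a saddle. By the second row, the components of an unstable eigenvector have opposite signs. We choose the unstable branch along which $k$ starts by decreasing. It starts in the region
$$\left\{0<k<k_0,\;mk>\tfrac12\right\},$$
where $\dot k<0<\dot m<\frac12$. It cannot leave this region, because the derivative of $mk$ is $k\dot m>0$ when $mk=\frac12$ and $0<k<k_0$. The solution is therefore global. Since $\dot m$ is positive and increasing, $m\to\infty$.

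As $s\to-\infty$, we have $z\to k_0^2>0$. By \eqref{derived}, $\dot z>0$ at any zero of $z$. Hence $z>0$ everywhere.
\end{proof}

Lemma \ref{asymptotics} applies to this solution. Multiplying $j$ by a constant, we arrange that $c=1$, and this defines the cusp soliton over $(N,h_0)$. As $s\to-\infty$, the function $j$ decays exponentially because $k\to k_0$.

\subsection{The comparison functions}

On the cusp soliton, $\dot u=m-nk>0$, and $u$ increases from $0$ to $\infty$. We may therefore take $u$ as the variable.

\begin{note}
From here to the end of Section \ref{ends}, the letters $k,m,p,z$ denote the smooth functions of $u\in(0,\infty)$ obtained from the cusp soliton, and a prime denotes $\frac d{du}$. We set
$$\alpha=m-k,\qquad\gamma=\frac k\alpha,\qquad\alpha_0=(n-1)k_0>0.$$
On any expander, these functions are evaluated at its own potential $u$.
\end{note}

\begin{lem}\label{functions}
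The following properties hold.
\begin{enumerate}
\item We have the identities
\begin{equation}\label{identities}
\alpha'=k,\qquad pk'=\tfrac12-mk,\qquad n\alpha k+mp=u+\frac{n-1}2.
\end{equation}
\item We have $k'<0$, $\gamma'<0$, $m>nk$, $\alpha>\alpha_0$, $2k\alpha\leqslant1$ and $\alpha^2\leqslant\alpha_0^2+u$.
\item As $u\to\infty$, we have $\alpha^2=u+O(1)$, the functions $\alpha,m,p$ and $\frac1{2k}$ are equivalent to $\sqrt u$, and
\begin{equation}\label{expansions}
p^2=u-\frac{n+1}2+\frac{n(n-1)+o(1)}{4u},\qquad
nkp=\frac n2-\frac{n(n-1)+o(1)}{4u}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $\frac d{ds}=p\frac d{du}$ and $\dot\alpha=mk-nk^2=kp$. We also have $n\alpha k+mp=m^2-nk^2$. This gives \eqref{identities}.

The first four inequalities hold because $k$ decreases from $k_0$ and $m$ increases from $m_0$. The last two follow from $(\alpha^2)'=2k\alpha=1-2z\leqslant1$.

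Finally, inserting $m^2=u+nk^2+\frac{n-1}2$ and $mk=\frac12+k^2-z$ gives $\alpha^2=u+O(1)$ and
$$p^2=u-\frac{n+1}2+n(n-1)k^2+2nz,\qquad nkp=\frac n2-n(n-1)k^2-nz.$$
We conclude by Lemma \ref{asymptotics}.
\end{proof}

\section{A Laplacian comparison for a conformal metric}

Let $(M,g,u)$ be any expander with $u>0$. We define
$$\hat g=\alpha(u)^2g,$$
and we denote its distance by $\hat d$. This metric is complete because $\alpha>\alpha_0$. It is only used to measure distances: gradients, Laplacians and second fundamental forms always refer to $g$.

\subsection{A Riccati identity}

\begin{defn}
The \textit{excess} of a hypersurface with unit normal $\nu$ is the function
\begin{equation}\label{excess}
\E=\alpha(H-nk)+m(P-p)=\alpha H+mP-u-\frac{n-1}2.
\end{equation}
\end{defn}

The two expressions agree by \eqref{identities}. The excess vanishes on the slices of a cusp soliton.

\begin{prop}\label{riccati}
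Let $b$ be a smooth function on an open subset of $M$ such that $|\nabla b|=\alpha(u)$. Orient its level sets $\Sigma$ by $\nu=\nabla b/\alpha$. Then their excess satisfies
\begin{equation}\label{laplacian}
\E=\Delta_ub-u-\frac{n-1}2
\end{equation}
and
\begin{equation}\label{key}
\partial_\nu\E+2k\E=-\alpha\,|A-kg_\Sigma|^2+k'(P-p)^2+\alpha\gamma'\,|\nabla^\Sigma u|^2.
\end{equation}
Each of the three terms on the right of \eqref{key} is nonpositive.
\end{prop}

\begin{proof}
Since $\alpha'+\alpha=m$, we have
$$\Delta_ub=\operatorname{div}(\alpha\nu)+\alpha P=\alpha H+mP,$$
which is \eqref{laplacian}. To prove \eqref{key}, let us write $T=|\nabla^\Sigma u|^2$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)$.

\paragraph{1) The variations of $H$ and $P$.}
The level sets move with normal speed $1/\alpha$, and $(\log\alpha)'=\gamma$. The first variation of the mean curvature and \eqref{soliton} give
\begin{align*}
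\partial_\nu H&=-\alpha\,\Delta_\Sigma(\alpha^{-1})-|A|^2-\Ric(\nu,\nu)\\
&=\gamma\,\Delta_\Sigma u+(\gamma'-\gamma^2)T-|A|^2-u_{\nu\nu}+\tfrac12.
\end{align*}
By \eqref{hamilton} and \eqref{split},
$$\Delta_\Sigma u=u-P^2-T-HP-u_{\nu\nu}.$$
Moreover, $\nabla_\nu\nu=\nabla^\Sigma\log|\nabla b|=\gamma\nabla^\Sigma u$, so that
$$\partial_\nu P=u_{\nu\nu}+\gamma T.$$

\paragraph{2) The Hessian of $u$ cancels.}
In the sum $\alpha\,\partial_\nu H+m\,\partial_\nu P$, the coefficient of $u_{\nu\nu}$ is $-k-\alpha+m=0$. The coefficient of $T$ is $-k+\alpha\gamma'-k\gamma+m\gamma=\alpha\gamma'$. Hence
$$\alpha\,\partial_\nu H+m\,\partial_\nu P=k(u-P^2-HP)-\alpha|A|^2+\frac\alpha2+\alpha\gamma'T.$$
Differentiating the functions of $u$ in the second expression of \eqref{excess} adds $(kH+m'P-1)P$, where $m'=k+k'$. We obtain
$$\partial_\nu\E=ku+\frac\alpha2-P+k'P^2-\alpha|A|^2+\alpha\gamma'T.$$

\paragraph{3) Completing the squares.}
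We add $2k\E=2k\alpha H+2kmP-2ku-(n-1)k$, and we use $2km-1=-2pk'$. The result is the right-hand side of \eqref{key} plus
$$n\alpha k^2-k'p^2-ku-(n-1)k+\frac\alpha2.$$
Since $k'p^2=\frac p2-mkp$ and $\alpha-p=(n-1)k$, this remainder equals
$$k\left(n\alpha k+mp-u-\frac{n-1}2\right),$$
which vanishes by \eqref{identities}. The signs come from Lemma \ref{functions}.
\end{proof}

\subsection{The distance to a point}

We will use twice the following standard fact. The $\hat g$-distance to a point or to a closed hypersurface is locally semiconcave away from that set, and is smooth there outside a cut locus of measure zero. Consequently, an upper bound for its weighted Laplacian outside the cut locus also holds in the sense of distributions.

\begin{prop}\label{point}
There is a continuous function $C:(0,\infty)\to(0,\infty)$, depending only on $n$, such that for all $q\in M$,
$$\Delta_u\hat d(q,\cdot)\leqslant u+\frac{n-1}2+\frac{C(u)}{d_g(q,\cdot)}$$
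in the sense of distributions on $M\setminus\{q\}$.
\end{prop}

\begin{proof}
We apply Proposition \ref{riccati} to $b=\hat d(q,\cdot)$, along a minimizing $\hat g$-geodesic from $q$ to a point outside the cut locus. We have
$$|A-kg_\Sigma|^2\geqslant\frac{(H-nk)^2}n=\frac{\left(\E-m(P-p)\right)^2}{n\alpha^2}.$$
Since $k$ and $p$ are positive, \eqref{key} implies that, wherever $\E>0$,
$$\partial_\nu\E\leqslant-\frac{\E^2}{n\alpha}+\frac{2mP}{n\alpha}\,\E.$$
Let us define
$$\Lambda(u)=\exp\left(-\frac2n\int_0^u\frac m\alpha\right).$$
The logarithmic derivative of $\alpha\Lambda$ is $(nk-2m)/(n\alpha)<0$, so $\alpha\Lambda\leqslant\alpha_0$. Because $\partial_\nu u=P$, the function $Y=\Lambda\E$ satisfies
$$\partial_\nu Y\leqslant-\frac{Y^2}{n\alpha\Lambda}\leqslant-\frac{Y^2}{n\alpha_0}$$
wherever it is positive.

If $Y>0$ at the endpoint, it is therefore positive on the whole geodesic. Integrating $\partial_\nu(1/Y)\geqslant1/(n\alpha_0)$ gives $Y\leqslant n\alpha_0/\ell$ at the endpoint, where $\ell\geqslant d_g(q,\cdot)$ is the $g$-length of the geodesic. The statement follows from \eqref{laplacian}, with $C=n\alpha_0/\Lambda$.
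\end{proof}

\section{Expanders with a link satisfying $\lambda\geqslant0$}\label{ends}

In this section, $(M,g,u)$ has a conical end $E$ with link $(N,h)$, and $\lambda=\lambda(N,h)$. We identify $E$ with $[r_0,\infty)\times N$.

\subsection{The excess at infinity is the $\lambda$-functional of the link}

On $E$, we have $\Ric=O(r^{-2})$ and $\nabla(r\partial_r)=\mathrm{Id}+o(1)$. By \eqref{soliton}, the covariant derivative of $\nabla u-\frac r2\partial_r$ tends to zero. Integrating along the rays and using \eqref{hamilton}, we get
\begin{equation}\label{potential}
\nabla u=\frac r2\left(\partial_r+o(1)\right),\qquad u=\frac{r^2}4(1+o(1)),\qquad|\nabla u|^2=u+O(1).
\end{equation}
After increasing $r_0$, we may assume that $|\nabla u|\geqslant1$ and $dr(\nabla u)\geqslant1$ on $E$.

Let $e^{-\phi/2}$ be a positive first eigenfunction of $-4\Delta_h+\R_h$, so that
\begin{equation}\label{groundstate}
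\R_h+2\Delta_h\phi-|\nabla\phi|_h^2=\lambda.
\end{equation}
We extend $\phi$ to $E$ as a function independent of $r$. This eigenfunction is used in \cite{Ozu} as the angular part of test functions on a cone. Here it serves to tilt the level sets of $u$. We define
$$\Sigma_L=\{u+\phi=L\}\cap E.$$
For large $L$, this is a graph over $N$ by \eqref{potential}. On it we have $r^2=4L(1+o(1))$, and its outward unit normal is $\nu=\partial_r+o(1)$.

\begin{lem}\label{barrier}
As $L\to\infty$, the excess of $\Sigma_L$ satisfies, uniformly,
$$\E=\frac{\lambda+o(1)}{8L}.$$
\end{lem}

\begin{proof}
On $\Sigma=\Sigma_L$ we have $u=L-\phi$. Hence \eqref{soliton}, \eqref{hamilton} and \eqref{split} give the exact formulas
\begin{align*}
P^2&=u-\frac{n+1}2-\R-|\nabla^\Sigma\phi|^2,\\
HP&=\frac n2+\R-\Ric(\nu,\nu)+\Delta_\Sigma\phi.
\end{align*}
On the cone itself, $\Ric(\partial_r,\partial_r)$ and $\nabla^2\phi(\partial_r,\partial_r)$ vanish. We also have $H=O(r^{-1})$, because $\nabla^2(u+\phi)$ is bounded, and $\partial_\nu\phi=o(r^{-1})$. Using Definition \ref{conical} and $\Delta_\Sigma\phi=\Delta\phi-\nabla^2\phi(\nu,\nu)-H\partial_\nu\phi$, we find
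\begin{align*}
r^2\R&=\R_h-n(n-1)+o(1),&r^2\Ric(\nu,\nu)&=o(1),\\
r^2|\nabla^\Sigma\phi|^2&=|\nabla\phi|_h^2+o(1),&r^2\Delta_\Sigma\phi&=\Delta_h\phi+o(1).
\end{align*}
Subtracting \eqref{expansions} gives
$$P^2-p^2=-\frac{\R_h+|\nabla\phi|_h^2+o(1)}{r^2},\qquad
HP-nkp=\frac{\R_h+\Delta_h\phi+o(1)}{r^2}.$$
Both $P$ and $p$ are equivalent to $r/2$, and $(H-nk)P=HP-nkp-nk(P-p)$. Therefore
$$P-p=-\frac{\R_h+|\nabla\phi|_h^2+o(1)}{r^3},\qquad
H-nk=\frac{2\R_h+2\Delta_h\phi+o(1)}{r^3}.$$
As $\alpha$ and $m$ are also equivalent to $r/2$, the first expression in \eqref{excess} becomes
$$\E=\frac{\R_h+2\Delta_h\phi-|\nabla\phi|_h^2+o(1)}{2r^2}.$$
We conclude by \eqref{groundstate}.
\end{proof}

\subsection{The distance to the hypersurfaces $\Sigma_L$}

When $\lambda=0$, the excess of $\Sigma_L$ may be slightly negative. We must check that this error does not grow too much on the way back to a fixed compact set.

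\begin{prop}\label{infinity}
Assume that $\lambda\geqslant0$. For every bounded open set $K\subset M$, there are numbers $\epsilon_L\to0$ such that, for large $L$,
$$\Delta_u\left(-\hat d(\cdot,\Sigma_L)\right)\geqslant u+\frac{n-1}2-\epsilon_L$$
on $K$, in the sense of distributions.
\end{prop}

\begin{proof}
In this proof, constants may depend on $K$ but not on $L$. We take $L$ so large that $K$ lies on the inner side of $\Sigma_L$. Let $x\in K$ be outside the cut locus of $\Sigma_L$. Let $\sigma:[0,\ell]\to M$ be the minimizing $\hat g$-geodesic from $x$ to $\Sigma_L$, parametrized by $\hat g$-arclength $t$.

We apply Proposition \ref{riccati} to $b=-\hat d(\cdot,\Sigma_L)$. Its normal $\nu$ points in the direction of $\sigma$, and is the outward normal of $\Sigma_L$ at $\sigma(\ell)$. The $g$-arclength is $dt/\alpha$. Integrating $\partial_\nu\E+2k\E\leqslant0$ gives
\begin{equation}\label{propagation}
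\E(x)\geqslant\E(\sigma(\ell))\exp\left(\int_0^\ell\frac{2k}\alpha\,dt\right).
\end{equation}

\paragraph{1) The growth of $u$ along $\sigma$.}
From any $x'\in E$, the descending gradient line of $u$ reaches $\partial E$. Its $\hat g$-length is $\int\alpha|\nabla u|^{-1}du$, and $\alpha|\nabla u|^{-1}\leqslant1+C/u$ on $E$ by \eqref{potential} and Lemma \ref{functions}. Hence
\begin{equation}\label{distance}
\hat d(x,x')\leqslant u(x')+C\log(2+u(x')).
\end{equation}

If $\sigma(t)\notin E$, then $\sigma$ crosses $\partial E$ at a later time, so $t\leqslant\sup_{K\times\partial E}\hat d$. Thus there is $t_0$, independent of $x$ and $L$, such that $\sigma(t)\in E$ for $t\geqslant t_0$. We apply \eqref{distance} to $x'=\sigma(t)$, for which $\hat d(x,x')=t$. After increasing $t_0$ and $C$, we get
$$\ell\leqslant2L,\qquad\alpha^2(\sigma(t))\geqslant t-C\log t\geqslant\frac t2\quad\text{for }t\geqslant t_0.$$

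\paragraph{2) The amplification factor.}
Since $2k\alpha\leqslant1$ and $\alpha>\alpha_0$,
$$\int_0^\ell\frac{2k}\alpha\,dt\leqslant\int_0^\ell\frac{dt}{\alpha^2}
\leqslant\frac{t_0}{\alpha_0^2}+\int_{t_0}^{2L}\left(\frac1t+\frac{2C\log t}{t^2}\right)dt\leqslant\log L+C'.$$
By Lemma \ref{barrier}, we have $\E\geqslant-\delta_L/L$ on $\Sigma_L$, with $0\leqslant\delta_L\to0$. Then \eqref{propagation} gives $\E(x)\geqslant-e^{C'}\delta_L$. This is the statement, by \eqref{laplacian} and semiconcavity.
\end{proof}

\subsection{One end, or a cusp soliton}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $M\setminus E$ is unbounded. We choose points $q_i\in M\setminus E$ going to infinity, and numbers $L_i\to\infty$.

\paragraph{1) Two Busemann functions.}
A minimizing $\hat g$-geodesic from $q_i$ to $\Sigma_{L_i}$ meets the compact set $\partial E$ at some point $o_i$. We set
$$b_i^-=\hat d(q_i,\cdot)-\hat d(q_i,o_i),\qquad
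b_i^+=\hat d(o_i,\Sigma_{L_i})-\hat d(\cdot,\Sigma_{L_i}).$$
These functions vanish at $o_i$ and are $1$-Lipschitz for $\hat g$. By the triangle inequality, $b_i^-\geqslant b_i^+$. Along a subsequence, $o_i\to o$ and $b_i^\pm\to b^\pm$ locally uniformly. Propositions \ref{point} and \ref{infinity} give
$$\Delta_ub^-\leqslant u+\frac{n-1}2\leqslant\Delta_ub^+$$
on $M$, in the sense of distributions.

\paragraph{2) They coincide.}
The function $b^--b^+$ is locally Lipschitz, nonnegative, $\Delta_u$-superharmonic, and zero at $o$. By the strong maximum principle for weak supersolutions \cite[Theorem 8.19]{GT}, it vanishes identically. Thus $b=b^-=b^+$ solves
$$\Delta_ub=u+\frac{n-1}2,$$
and is smooth.

From every point, a limit of minimizing segments to the $q_i$ is a $\hat g$-ray along which $b$ decreases at unit speed. Since $b$ is $1$-Lipschitz for $\hat g$, we have $|\nabla b|=\alpha(u)$ everywhere.

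\paragraph{3) The equality case.}
Proposition \ref{riccati} now applies on all of $M$, with $\E\equiv0$. Since $k'<0$ and $\gamma'<0$, identity \eqref{key} forces
$$A=kg_\Sigma,\qquad\nabla^\Sigma u=0,\qquad P=p.$$
In particular $\nabla u=p(u)\nu$. Let $s(u)$ be the parameter of the cusp soliton, seen as a function on $M$. Then $\nabla s=\nu$ is a complete unit vector field, and $\nabla^2s=k(g-ds^2)$. Its flow identifies $(M,g)$ with
$$\left(\mathbb R\times N_0,\;ds^2+j(s)^2h_0\right),$$
where $N_0$ is connected and $j$ is the warping function of the cusp soliton. The component of \eqref{soliton} along $N_0$, together with $\dot k=\frac12-mk$, gives $\Ric_{h_0}=0$.

For large $L$, the connected level set $\{u=L\}$ contains a closed graph over $N$ in $E$, so it is equal to this graph. Divide its induced metric by $4L$ and let $L\to\infty$. The limit is $(N,h)$ by \eqref{potential}, and it is $(N_0,h_0)$ by Lemma \ref{asymptotics}. These manifolds are therefore isometric, and $M$ is the cusp soliton over $(N,h)$.

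The last assertion of the theorem follows, since a cusp soliton has only one conical end.
\end{proof}

\subsection{Consequences for the topology and the spectrum}

\begin{proof}[Proof of Corollary \ref{topology}]
Let $M'\to M$ be the covering associated to the image of $\pi_1(E)=\pi_1(N)$. It is an expander, and $E$ lifts isometrically to a conical end $E'\subset M'$.

If the covering is nontrivial, the preimage of $E$ has another component, so $u$ is unbounded on $M'\setminus E'$. But $u$ is bounded on $M'\setminus E'$ in both cases of Theorem \ref{main}. The covering is thus trivial, which proves the first assertion.

If $M$ is not a cusp soliton, it retracts onto the compact manifold $W=\overline{M\setminus E}$, whose boundary is $N$. We have just shown that the pair $(W,N)$ is $1$-connected. Hence $H^1(W,N)$ vanishes for all local coefficients, and $H_n(W;\mathbb Z)=0$ by Poincar\'e--Lefschetz duality.
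\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
We follow the scheme of Wang's proof \cite{Wang} of Lee's estimate. Fix $o\in M$, and let $b$ be a locally uniform limit of $\hat d(o,\Sigma_L)-\hat d(\cdot,\Sigma_L)$ along a sequence $L\to\infty$. Then $|\nabla b|\leqslant\alpha$, and $\Delta_ub\geqslant u+\frac{n-1}2$ by Proposition \ref{infinity}. For $a>0$, testing against $a\psi^2$ gives
$$a\int_M\left(u+\frac{n-1}2\right)\psi^2e^udv\leqslant2a\int_M\alpha|\psi||\nabla\psi|e^udv
\leqslant\int_M\left(|\nabla\psi|^2+a^2\alpha^2\psi^2\right)e^udv.$$
We choose $a=\frac n{2(n-1)}\leqslant1$. By Lemma \ref{functions}, $\alpha^2\leqslant u+\frac{(n-1)^2}{2n}$, so
$$a\left(u+\frac{n-1}2\right)-a^2\alpha^2\geqslant(a-a^2)u+\frac n4-\frac n8\geqslant\frac n8.$$

On a cusp soliton, the density $w=e^uj^n$ satisfies $\dot w=mw$. Take $\psi=\chi(s)w^{-1/2}$, where $\chi$ is a slowly varying cutoff function supported far down the cusp. The Rayleigh quotient of $\psi$ is
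$$\frac{\int\left(\dot\chi-\frac m2\chi\right)^2ds}{\int\chi^2ds},$$
which can be made arbitrarily close to $m_0^2/4=n/8$.
\end{proof}

\section{Constructing expanders with two conical ends}

We finish by showing that links of arbitrarily small negative curvature can be joined. In this section, $k,m,p,u,z$ again denote the quantities attached to a general solution of \eqref{ode}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $(N,h_0)$ be a closed hyperbolic manifold, scaled so that $\Ric_{h_0}=-h_0$. We solve \eqref{ode} with $\kappa=1$ and
$$k(0)=m(0)=0,\qquad y(0)=y_0\in\left(\frac{n-1}{2n},\frac12\right).$$
By uniqueness, $j$ is even and $k,m$ are odd. It is thus enough to study $s>0$.

\paragraph{1) The solution is global.}
We have $\dot k(0)=\frac12-y_0>0$ and $\dot p(0)=u(0)=ny_0-\frac{n-1}2>0$. At a first positive zero of $k$, we would have $y<y_0$, and therefore $\dot k>0$, which is impossible. At a first positive zero of $p$, we would have $\dot p=u>u(0)>0$, which is also impossible.

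Hence $k>0$ and $m>nk$ for $s>0$. It follows that $\dot k<\frac12-nk^2$, so $k<k_0$ and $0<\dot m\leqslant\frac12$. The solution exists for all $s$, and it defines a complete expander on $\mathbb R\times N$.

\paragraph{2) Both ends are conical.}
Suppose that $m$ has a finite limit $m_\infty$. Then $\frac12-nk^2$ is positive, integrable and of bounded derivative, so $k\to k_0$ and $y\to0$. Now $\dot k\to\frac12-m_\infty k_0$, and this limit must be zero. Thus $m_\infty=m_0$, and $u\to0$ by \eqref{defs}. This contradicts $u\geqslant u(0)>0$.

Therefore $m\to\infty$. By Lemma \ref{asymptotics}, both ends are conical, with link $(N,c^2h_0)$ for some $c=c(y_0)>0$. This link has scalar curvature $-n/c^2$.

\paragraph{3) The links can be made arbitrarily large.}
We have $z(0)>0$, so $z>0$ for all $s\geqslant0$ by \eqref{derived}. The function $j$ is thus convex, and $c\geqslant\frac{dj}{ds}(s)$ for every $s$.

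For the limiting value $y_0=\frac{n-1}{2n}$, we have $u(0)=p(0)=0$. Then $u\equiv p\equiv0$ by \eqref{derived}, so $m=nk$ and $\dot k=k_0^2-k^2$. This gives $j=j(0)\cosh(k_0s)$, whose derivative is unbounded. By continuous dependence on the initial data, $c(y_0)\to\infty$ as $y_0$ decreases to $\frac{n-1}{2n}$.
\end{proof}

\appendix
\section{Asymptotics of the warped products}

We prove Lemma \ref{asymptotics}, starting with an elementary fact on linear equations.

\begin{lem}\label{linear}
Let $\dot w=-\mu w+f$ on $[s_0,\infty)$, with $\mu$ and $f$ continuous.
\begin{enumerate}
\item If $\mu\to\infty$ and $f$ is bounded, then $w\to0$.
\item If $\mu\sim s/2$ and $f\to f_\infty$, then $sw\to2f_\infty$.
\item If $\mu\sim s/2$ and $f=O(s^{-a})$, then $w=O(s^{-a-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\exp\int_{s_0}^s\mu$, so that $wI=w(s_0)+\int_{s_0}^sfI$. In the first case, $fI=o(\dot I)$. In the other two, the derivative of $s^{-a-1}I$ is equivalent to $\frac12s^{-a}I$ for every $a$, including $a=0$. The three claims follow by integration.
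\end{proof}

\begin{proof}[Proof of Lemma \ref{asymptotics}]
We apply Lemma \ref{linear} to $\dot k=-mk+(\frac12-y)$. Its first part gives $k\to0$, hence $\dot m\to\frac12$ and $m\sim s/2$. The function $y$ is nonincreasing, so it has a limit $y_\infty<\frac12$. The second part gives $sk\to1-2y_\infty>0$.

It follows that $j\to\infty$, so $y_\infty=0$ and $sk\to1$. In particular, $j=s^{1+o(1)}$ and $y=O(s^{-3/2})$.

The third part of Lemma \ref{linear}, applied to the equation for $z$ in \eqref{derived}, now gives $z=O(s^{-7/2})$. Thus
$$\frac{d^2j}{ds^2}=zj=O(s^{-2}),\qquad\frac{dj}{ds}=c+O(s^{-1})$$
for some $c\geqslant0$. We have $c>0$ because $j=s^{1+o(1)}$. Finally,
$$s^l\frac{d^l}{ds^l}\left(\frac js-c\right)\to0\qquad\text{for }l=0,1,2,$$
which is Definition \ref{conical} with $r=s$ and $h=c^2h_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~H. Bamler and E. Chen, \emph{Degree theory for 4-dimensional asymptotically conical gradient expanding solitons}, arXiv:2305.03154.

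\bibitem{BM} J. Bernstein and T. Mettler, \emph{Two-dimensional gradient Ricci solitons revisited}, Int. Math. Res. Not. (2015).

\bibitem{CG} M. Cai and G.~J. Galloway, \emph{Boundaries of zero scalar curvature in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\bibitem{Chan} P.-Y. Chan, \emph{Curvature estimates and gap theorems for expanding Ricci solitons}, Int. Math. Res. Not. (2023).

\bibitem{ChG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{DW} A. Dancer and M. Wang, \emph{Non-K\"ahler expanding Ricci solitons}, Int. Math. Res. Not. (2009).

\bibitem{Der} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016).

\bibitem{DOS} A. Deruelle, T. Ozuch and F. Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.

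\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons}, J. Differential Geom. 65 (2003).

\bibitem{GS} P. Gianniotis and F. Schulze, \emph{Ricci flow from spaces with isolated conical singularities}, Geom. Topol. 22 (2018).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem{Lee} J.~M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995).

\bibitem{MW} O. Munteanu and J. Wang, \emph{Analysis of weighted Laplacian and applications to Ricci solitons}, Comm. Anal. Geom. 20 (2012).

\bibitem{Ozu} T. Ozuch, \emph{Perelman's functionals on cones}, J. Geom. Anal. 30 (2020).

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

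\bibitem{PRS} S. Pigola, M. Rimoldi and A.~G. Setti, \emph{Remarks on non-compact gradient Ricci solitons}, Math. Z. 268 (2011).

\bibitem{Ram} D. Ramos, \emph{An asymptotically cusped three dimensional expanding gradient Ricci soliton}, arXiv preprint, 2012.

\bibitem{SS} F. Schulze and M. Simon, \emph{Expanding solitons with non-negative curvature operator coming out of cones}, Math. Z. 275 (2013).

\bibitem{Wang} X. Wang, \emph{A new proof of Lee's theorem on the spectrum of conformally compact Einstein manifolds}, Comm. Anal. Geom. 10 (2002).

\bibitem{WY} E. Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\end{thebibliography}

\end{document}
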